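\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\PrL}{\mathscr{P}r}
\newcommand{\cA}{\mathscr{A}}
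\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}

\title{\sc On recovering an algebra from the higher structure on its Hochschild complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}{\parbox{4.5in}{{\sc Abstract.}
The Hochschild cochain complex $Z(A)$ of an associative algebra $A$ is an $E_2$-algebra, and is invariant under derived equivalences. We prove a converse for the modular group algebras of finite $p$-groups, and, more generally, for any finite-dimensional algebra $H$ which is a local Hopf algebra or a local commutative complete intersection. Namely, a finite-dimensional algebra $B$ satisfies $Z(B)\simeq Z(H)$ if and only if $B\cong H\otimes D$ with $\HH^*(D)=\k$. In particular, a block having the Hochschild complex of a $p$-group is a matrix algebra over the group algebra of this $p$-group.

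We deduce it from a description of all $E_2$-maps $Z(H)\to Z(B)$: up to homotopy, they are the tensor factorizations $B\cong H\otimes D$, up to conjugation. The method is to regard an $E_2$-map as an action of a monoidal category, and to show that this action descends to the category of all $H$-bimodules.
}}
\end{center}
}

\section{\sc Introduction}
\subsection{\sc }
In [K], Keller proved that derived equivalent algebras have equivalent Hochschild cochain complexes, together with their higher structure. For the cohomology rings, it goes back to Rickard [R]. The present paper concerns the converse problem: {\it which algebras have a given Hochschild complex?}

We fix a field $\k$ of any characteristic. Algebras are unital and non-zero. We write $Z(A)$ for the Hochschild cochain complex of an algebra $A$, regarded as an $E_2$-algebra (see Section \ref{secZ}), and $\HH^*(A)$ for its cohomology.

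Some ambiguity in the converse problem cannot be avoided. There are many finite-dimensional algebras $D$ with $\HH^*(D)=\k$, for instance the path algebras of trees [Ha], and for each of them $Z(A\otimes D)\simeq Z(A)$. The question is whether there is any further ambiguity. We answer it for two classes of algebras. {\it From now on, $H$ denotes a finite-dimensional algebra of one of the following types:}
\begin{itemize}
\item[(a)] a local algebra which admits a Hopf algebra structure;
\item[(b)] a complete intersection $\k[[x_1,\dots,x_c]]/(f_1,\dots,f_c)$.
\end{itemize}
In both cases, $H$ is local with residue field $\k$. Type (a) includes the group algebras of finite $p$-groups in characteristic $p$, the group algebras of finite unipotent group schemes, and the restricted enveloping algebras of $p$-nilpotent Lie algebras. We assume neither cocommutativity nor finite generation of the cohomology.

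\begin{theorem}\label{th1}
Let $B$ be a finite-dimensional algebra. The $E_2$-algebras $Z(B)$ and $Z(H)$ are equivalent if and only if
$$
B\cong H\otimes D
$$
for a finite-dimensional algebra $D$ with $\HH^*(D)=\k$. If $B$ is local with residue field $\k$, then $D=\k$. If $B$ is symmetric, then $D$ is central simple.
\end{theorem}

\begin{coroll}\label{corgroups}
Let $\mathrm{char}\,\k=p$, and let $P,Q$ be finite $p$-groups.
\begin{itemize}
\item[(i)] One has $Z(\k P)\simeq Z(\k Q)$ if and only if the algebras $\k P$ and $\k Q$ are isomorphic.
\item[(ii)] Let $\k$ be algebraically closed, and let $B$ be a block of a finite group. Then $Z(B)\simeq Z(\k P)$ if and only if $B$ is a matrix algebra over $\k P$.
\end{itemize}
\end{coroll}

One cannot conclude in (i) that $P\cong Q$, in view of [GMR]. The nilpotent blocks with defect group $P$ are examples for (ii), by [P].

\subsection{\sc }
Theorem \ref{th1} is obtained from a statement on arbitrary maps. By an {\it $H$-factorization} of $B$ we mean an algebra $D$ together with an isomorphism $\varphi\colon H\otimes D\to B$. Two $H$-factorizations $(D,\varphi)$ and $(D',\varphi')$ are called {\it conjugate} if there is an isomorphism $t\colon D\to D'$ such that the automorphism $\varphi'\circ(\id\otimes t)\circ\varphi^{-1}$ of $B$ is inner. An $H$-factorization defines an $E_2$-map $Z(H)\to Z(B)$, given on cohomology by $x\mapsto x\otimes 1$.

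\begin{theorem}\label{th2}
For any finite-dimensional algebra $B$, this construction is a bijection
$$
\{\text{$H$-factorizations of $B$}\}/\text{conjugacy}\ \xrightarrow{\ \sim\ }\ \pi_0\Map_{E_2}(Z(H),Z(B))
$$
The centralizer of the $E_2$-map defined by $(D,\varphi)$ is $Z(D)$.
\end{theorem}

One can compare it with the classical fact that an algebra containing a unital matrix subalgebra has this subalgebra as a tensor factor. Taking $B=H$, we get:

\begin{coroll}\label{coraut}
Every $E_2$-endomorphism of $Z(H)$ is an equivalence, and their homotopy classes form the group $\mathrm{Out}(H)$ of outer automorphisms of the algebra $H$. The $E_2$-center of $Z(H)$ is $\k$, and the tangent complex of the $E_2$-algebra $Z(H)$ is $(Z(H)/\k)[1]$.
\end{coroll}

Thus the first order deformations of $Z(H)$ are parametrized by $\HH^2(H)$, as are those of $H$.

\begin{remark}
We solve the converse problem only for the types (a) and (b). The proof uses that $H$ is local, and we make no claim on two non-local blocks with equivalent Hochschild complexes.
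\end{remark}

\subsection{\sc }
Let us comment on the earlier work. Hua and Keller [HK] recover an isolated hypersurface singularity of a given dimension from the zeroth Hochschild cohomology of its dg singularity category. There the ring to be recovered is commutative, whereas $\HH^0(H)$ sees only the center of $H$.

For a $p$-group $P$, Koszul duality recovers $\k P$ from the cochain algebra $C^*(BP,\k)$, see [DGI], and this algebra maps to $Z(\k P)$. But this map is defined by means of the coproduct, and an abstract equivalence of Hochschild complexes has no reason to respect it. We know of no earlier result which recovers $\k P$ from $Z(\k P)$ alone.

The idea of building a perfect complex from a given module, and of passing to the corresponding torsion category, is due to Dwyer, Greenlees and Iyengar [DG], [DGI]. It was applied to the diagonal bimodule of a commutative ring by Briggs, Iyengar, Letz and Pollitz [BILP]. For type (b), Proposition \ref{propdiag}(i) below is a case of their theorem. Proposition \ref{proprigid} extends the theorem of Rouquier and Zimmermann [RZ] that an algebra derived equivalent to a local algebra is Morita equivalent to it.

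\subsection{\sc }
The proof goes as follows. An $E_2$-map $Z(H)\to Z(B)$ is the same as an action of the monoidal category of $Z(H)$-modules on the derived category of $B$. The perfect $Z(H)$-modules are the $H$-bimodules which are finitely built from the diagonal bimodule. The first observation is that the free bimodule is one of them. It implies that the category of all $H$-bimodules is a monoidal localization of the category of $Z(H)$-modules.

Next, we use that $B$ is finite-dimensional to show that the action descends to this localization. The category of all $H$-bimodules is a category of endofunctors, and behaves as a matrix algebra. Therefore, the derived category of $B$ is the tensor product of the derived category of $H$ with another category. Finally, as $H$ is local, any such decomposition comes from a decomposition of the algebra $B$ itself.

\subsection{\sc Organisation of the paper}
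Section 2 collects the facts from higher algebra that we need. In Section 3 we study the bimodules built from the diagonal, and show that the action descends. Section 4 deals with the categories acted on by $H$-bimodules. In Section 5 we prove Theorem \ref{th2}, and in Section 6 we derive Theorem \ref{th1} from it.

\section{\sc Preliminaries}
All statements of this section are known.

\subsection{\sc Linear categories}\label{seclin}
The grading is cohomological. All tensor products are derived, and $\Hom$ and $\End$ denote mapping complexes. Denote by $\PrL$ the symmetric monoidal $\infty$-category of presentable stable $\k$-linear $\infty$-categories, with the $\k$-linear colimit-preserving functors as morphisms. By a {\it monoidal category} we mean an associative algebra in $\PrL$, and $\Map_\mon$ stands for the space of maps of such algebras.

For a dg algebra $A$, denote by $\Der(A)\in\PrL$ the derived category of left $A$-modules. The unit of $\PrL$ is $\Der(\k)$. We use the following facts, see [L, 4.8.4, 7.1.2] and [BFN].
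\begin{itemize}
\item For $\cD\in\PrL$, the category $\Der(A)\otimes\cD$ is the category of left $A$-modules in $\cD$. In particular, $\Der(A)\otimes\Der(A')=\Der(A\otimes A')$.
\item The category $\Der(A)$ is dualizable, with dual $\Der(A^\op)$, and the morphisms $\Der(A)\to\Der(A')$ are given by bimodules.
\item If $\cD$ has a compact generator $G$, then $\cD\simeq\Der(\End(G)^\op)$, with $G$ corresponding to the free module.
\end{itemize}
It follows that, for ordinary algebras, an equivalence $\Der(A)\to\Der(A')$ which sends $A$ to a module isomorphic to $A'$ is induced by an algebra isomorphism. An automorphism of $A$ induces a functor isomorphic to the identity if and only if it is inner.

\subsection{\sc The Hochschild complex}\label{secZ}
Set $A^e=A\otimes A^\op$, and let
$$
\cE(A)=\Der(A^e)=\Der(A)\otimes\Der(A^\op)
$$
be the monoidal category of endofunctors of $\Der(A)$. Its product is $-\otimes_A-$, and its unit is the diagonal bimodule $A$. A monoidal functor $\cK\to\cE(A)$ is the same as a left action of $\cK$ on $\Der(A)$, see [L, 4.7.1].

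The endomorphisms of the unit of a monoidal category $\cK$ form an $E_2$-algebra $\End_\cK(\mathbf{1})$. By definition,
$$
Z(A)=\End_{\cE(A)}(A)
$$
For an $E_2$-algebra $R$, the category $\Mod_R$ of right $R$-modules is monoidal. One has $\Mod_{R\otimes R'}\simeq\Mod_R\otimes\Mod_{R'}$, and there is an adjunction
\begin{equation}\label{adj}
\Map_{E_2}(R,\End_\cK(\mathbf{1}))\simeq\Map_\mon(\Mod_R,\cK)
\end{equation}
see [L, 4.8.5.11, 4.8.5.16]. Its counit is a monoidal functor
\begin{equation}\label{counit}
\Phi\colon\Mod_{Z(A)}\to\cE(A)
\end{equation}
It identifies the perfect $Z(A)$-modules with the thick subcategory of $\cE(A)$ generated by the diagonal bimodule.

The {\it centralizer} of an $E_2$-map $g\colon R\to R'$ is the $E_2$-algebra $\mathfrak{z}(g)$ such that, naturally in an $E_2$-algebra $S$, the space $\Map_{E_2}(S,\mathfrak{z}(g))$ is the fiber over $g$ of
$$
\Map_{E_2}(S\otimes R,R')\to\Map_{E_2}(R,R')
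$$
The $E_2$-center of $R$ is $\mathfrak{z}(\id_R)$. See [L, 5.3.1].

\subsection{\sc Localizations}\label{secloc}
A morphism in $\PrL$ is called a {\it localization} if its right adjoint is fully faithful. Let $\Phi\colon\cK\to\cK'$ be a monoidal functor which is a localization. Then, for any monoidal category $\cL$, the map
$$
\Map_\mon(\cK',\cL)\to\Map_\mon(\cK,\cL)
$$
is an equivalence onto the union of the components formed by the functors vanishing on $\Ker\Phi$, cf. [L, 4.1.7.4]. For $\cD\in\PrL$, the functor $\id_\cD\otimes\Phi$ is again a localization. Its kernel is generated, as a localizing subcategory, by the objects $M\boxtimes N$ with $M\in\cD$ and $N\in\Ker\Phi$.

\subsection{\sc Finite-dimensional modules}
The following lemma is a case of the results of [KN].

\begin{lemma}\label{lemmapos}
Let $C$ be a dg algebra with $H^{<0}(C)=0$ and $H^0(C)=\k$. Let $L$ be a $C$-module with one-dimensional total cohomology. Then any $C$-module $M$ with finite-dimensional total cohomology lies in the thick subcategory generated by $L$.
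\end{lemma}
\begin{proof}
Replace $C$ and $M$ by strictly unital minimal $A_\infty$ models. For homogeneous $c_1,\dots,c_{n-1}\in C^{\ge1}$ and $x\in M$, the element $m_n(c_1,\dots,c_{n-1},x)$ has degree at least $(n-1)+|x|+(2-n)=|x|+1$. Hence a vector of top degree spans a submodule of $M$, and a one-dimensional module is unique up to shift. One concludes by induction on $\dim M$.
\end{proof}

\section{\sc The bimodules built from the diagonal}
\subsection{\sc }
We set
$$
\cK=\Mod_{Z(H)},\qquad \cE=\cE(H)
$$
Denote by $\cT\subset\cE$ the thick subcategory generated by the diagonal bimodule $H$, and by $\cP\subset\cE$ the subcategory of perfect bimodules. We identify $\cT$ with the category of compact objects of $\cK$. Then $\cK=\Ind\,\cT$, and $\Phi\colon\cK\to\cE$ is the colimit-preserving extension of the inclusion $\cT\subset\cE$.

Fix a finite-dimensional algebra $B$ and an $E_2$-map $g\colon Z(H)\to Z(B)$. By \eqref{adj}, it gives an action of $\cK$ on $\Der(B)$. We write $M\cdot X$ for the action of $M\in\cK$ on $X\in\Der(B)$.

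\begin{prop}\label{propdiag}
The following statements hold:
\begin{itemize}
\item[(i)] $\cP\subset\cT$;
\item[(ii)] the free module $B$ lies in the localizing subcategory of $\Der(B)$ generated by the objects $P\cdot B$, $P\in\cP$.
\end{itemize}
\end{prop}

We treat the two types separately.

\subsection{\sc The case of a Hopf algebra}
\subsubsection{\sc }
Choose a Hopf algebra structure on $H$, with antipode $s$. Consider the classical exact functor
$$
T\colon\Der(H)\to\Der(H^e),\qquad T(V)=V\otimes H
$$
where $H$ acts diagonally on the left, and on the second factor on the right. One has $T(\k)=H$. The bimodule $T(H)$ is free of rank one. Indeed, $a\otimes b\mapsto a_{(1)}\otimes a_{(2)}b$ is a map from the free bimodule to $T(H)$, with inverse $a\otimes b\mapsto a_{(1)}\otimes s(a_{(2)})b$.

Let $\cS\subset\Der(H)$ be the thick subcategory generated by $\k$. As $H$ is local, $\cS$ contains all bounded complexes of finite-dimensional modules, in particular $H$ itself. As $T(\k)=H$, one has $T(\cS)\subset\cT$. Therefore $H^e\cong T(H)\in\cT$, which proves (i).

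\subsubsection{\sc }
Choose a resolution of the $H$-module $\k$ by finitely generated free modules, and let $P_n$ be its subcomplex in the degrees $[-n,0]$. We get a direct system of cofiber sequences in $\cS$
$$
P_n\to\k\to Q_n
$$
where $P_n$ is perfect, and the cohomology of $Q_n$ is concentrated in degree $-n-1$.

Let $C=\End_{\Der(H)}(\k)$. It satisfies the assumptions of Lemma \ref{lemmapos}, and $\cS$ is the category of perfect right $C$-modules. Thus $\Theta\mapsto\Theta(\k)$ identifies the exact $\k$-linear functors $\Theta\colon\cS\to\Der(\k)$ with the left $C$-modules. The functors with the property
\begin{equation}\label{vanish}
\colim_n\,\Theta(Q_n)=0
\end{equation}
form a thick subcategory. It contains the forgetful functor, for degree reasons, and the value of the forgetful functor on $\k$ is one-dimensional. By Lemma \ref{lemmapos}, property \eqref{vanish} holds whenever $\Theta(\k)$ has finite-dimensional total cohomology.

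Take for $\Theta(V)$ the underlying complex of $T(V)\cdot B$. Then $\Theta(\k)=B$ is finite-dimensional, so that $\colim_n T(Q_n)\cdot B=0$. It means that
$$
B\simeq\colim_n\ T(P_n)\cdot B
$$
As $T(P_n)\in\cP$, it proves (ii).
\qed

\subsection{\sc The case of a complete intersection}
The algebra $H^e$ is the quotient of $H[[y_1,\dots,y_c]]$ by the regular sequence $f_1(y),\dots,f_c(y)$. The diagonal bimodule is the quotient of the same ring by the regular sequence $y_1-x_1,\dots,y_c-x_c$, so it has finite projective dimension over $H[[y_1,\dots,y_c]]$. By Gulliksen's theorem ([G], see also [AB]), there are classes
$$
\chi_1,\dots,\chi_c\in\Ext^2_{H^e}(H,H)=\HH^2(H)
$$
such that $\Ext^*_{H^e}(H,\k)$ is a finitely generated $\k[\chi_1,\dots,\chi_c]$-module.

Each $\chi_i$ acts naturally on the objects $M\in\cE$, by $\chi_i\otimes\id_M$. Put $Y_0=H$, let $Y_i\in\cT$ be the cone of $\chi_i$ acting on $Y_{i-1}$, and put $Y=Y_c$. By the long exact sequences, $\Ext^*_{H^e}(Y_i,\k)$ is finitely generated over $\k[\chi_1,\dots,\chi_c]$ and is killed by powers of $\chi_1,\dots,\chi_i$. It is non-zero by the graded Nakayama lemma. Hence $\Ext^*_{H^e}(Y,\k)$ is non-zero and finite-dimensional. As $H^e$ is local, $Y$ is a non-zero perfect complex.

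By the Hopkins-Neeman theorem [N], any non-zero perfect complex over a commutative artinian local ring generates all perfect complexes as a thick subcategory. It proves (i).

The object $Y_i\cdot B$ is the cone of an endomorphism of degree 2 of $Y_{i-1}\cdot B$. In particular, all these objects are perfect over $B$. A perfect complex over $B$ has bounded self-extensions, so the endomorphisms in question are nilpotent. An object lies in the thick subcategory generated by the cone of any of its nilpotent endomorphisms: indeed, this subcategory contains the cones of all powers of the endomorphism. Therefore $B$ lies in the thick subcategory generated by $Y\cdot B$, which proves (ii).
\qed

\subsection{\sc The action descends}
\begin{prop}\label{propdescent}
The functor $\Phi\colon\cK\to\cE$ is a localization, and $\Ker\Phi$ acts by zero on $\Der(B)$, for any $g$. Consequently,
\begin{equation}\label{maps}
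\Map_{E_2}(Z(H),Z(B))\simeq\Map_\mon(\cE,\cE(B))
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{propdiag}(i), there is a fully faithful functor
$$
\iota\colon\cE=\Ind\,\cP\to\Ind\,\cT=\cK
$$
It preserves compact objects, so its right adjoint preserves colimits. This right adjoint sends $M\in\cT$ to the functor $\Hom_\cE(-,M)$ on $\cP$, that is, to $M\in\cE$. Hence it is equal to $\Phi$. Thus $\Phi$ has a fully faithful left adjoint, and then its right adjoint is fully faithful as well.

Let $\cI\subset\cK$ be the essential image of $\iota$, which is the localizing subcategory generated by $\cP$. As $\Phi\iota\simeq\id$, no non-zero object of $\cI$ is killed by $\Phi$. Let $N\in\Ker\Phi$ and $P\in\cP$. The objects $M\in\cK$ such that $M\otimes P\in\cI$ form a localizing subcategory containing the unit, so they are all of $\cK$. In particular, $N\otimes P\in\cI$. On the other hand, $\Phi(N\otimes P)=\Phi(N)\otimes\Phi(P)=0$. It follows that $N\otimes P=0$.

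The colimit-preserving functor $N\cdot-$ therefore vanishes on all objects $P\cdot B$. By Proposition \ref{propdiag}(ii), it vanishes on $B$, and hence on $\Der(B)$. Now \eqref{maps} follows from \eqref{adj} and Section \ref{secloc}.
\end{proof}

\section{\sc Categories with an action of bimodules}
In this section, we use only that $H$ is a finite-dimensional local algebra with residue field $\k$.

\subsection{\sc }
Set $\cA=\Der(H)$ and $\cA^\vee=\Der(H^\op)$. The maps $\k\to H\to\k$ give adjoint pairs $j\dashv u$ and $q\dashv i$, where
$$
j=H\otimes-,\qquad q=\k\otimes_H-
$$
and $u\colon\cA\to\Der(\k)$, $i\colon\Der(\k)\to\cA$ are the restrictions of scalars. All four functors preserve colimits, and $qj\simeq\id$, $ui\simeq\id$. We use the same letters for the induced functors between $\cA\otimes\cD$ and $\cD$, for any $\cD\in\PrL$.

The next statement is the usual Morita argument, one categorical level higher.

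\begin{lemma}\label{lemmamorita}
The functor $\cD\mapsto\cA\otimes\cD$ is a $\PrL$-linear equivalence from $\PrL$ to the $\infty$-category of left $\cE$-modules in $\PrL$.
\end{lemma}
\begin{proof}
One has $\cA\otimes\cA^\vee\simeq\cE$ as $\cE$-bimodules. It remains to show that the evaluation
$$
\varepsilon\colon\cA^\vee\otimes_\cE\cA\to\Der(\k)
$$
is an equivalence; then $\cA^\vee\otimes_\cE-$ is the inverse functor. The functor $\id_\cA\otimes\varepsilon$ is the canonical equivalence $\cE\otimes_\cE\cA\to\cA$. As $qj\simeq\id$, the category $\Der(\k)$ is a retract of $\cA$ in $\PrL$. Hence $\varepsilon$ is a retract of $\id_\cA\otimes\varepsilon$, and is an equivalence.
\end{proof}

\subsection{\sc }
\begin{prop}\label{proprigid}
Let $B$ be a finite-dimensional algebra, let $\cD\in\PrL$, and let
$$
F\colon\Der(B)\to\cA\otimes\cD
$$
be an equivalence. Then there are a finite-dimensional algebra $D$ and an equivalence $\cD\simeq\Der(D)$, under which $F$ is induced by an algebra isomorphism $B\cong H\otimes D$.
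\end{prop}
\begin{proof}
Set $X=F(B)$ and $G=qX$. The object $G$ is compact, because $i$ preserves colimits. It is a generator, because $\Hom(G,-)=\Hom(X,i(-))$ and $i$ is conservative. Put $E=\End(G)$. By Section \ref{seclin}, it is enough to show that the cohomology of $E$ is finite-dimensional and concentrated in degree 0, and that $X\simeq jG$.

The object $jG$ is compact, because $u$ preserves colimits. So it corresponds to a perfect complex over $B$, and
$$
\End(jG)=\Hom(G,ujG)=H\otimes E
$$
has finite-dimensional total cohomology. The same is then true for $E$. Let $a$ and $b$ be the least and the greatest degrees in which $H^*(E)\ne0$.

Choose a composition series $0=H_0\subset H_1\subset\dots\subset H_d=H$ of the diagonal bimodule. All its factors are equal to $\k$, and the bimodule $\k$ acts on $\cA\otimes\cD$ as $iq$. The objects $X_r=H_r\otimes_HX$ thus form a filtration of $X$ with
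$$
X_r/X_{r-1}\simeq iG
$$
and $X\to X/X_{d-1}$ is the unit of the adjunction $q\dashv i$. The same filtration, for an arbitrary object in place of $X$, shows that $q$ is conservative.

As $\Hom(X,iG)=E$, each of the complexes $\Hom(X,X_r)$ and $\Hom(X,X/X_r)$ has cohomology in the degrees $[a,b]$. Consider the cofiber sequences
$$
\Hom(X,X_{d-1})\to\End(X)\to E,\qquad E\to\End(X)\to\Hom(X,X/X_1)
$$
The first shows that $H^b(\End(X))\to H^b(E)$ is surjective, and the second shows that $H^a(E)\to H^a(\End(X))$ is injective. But $\End(X)=B^\op$ lies in degree 0. Therefore $a=b=0$.

Now $uX_{d-1}$ is an iterated extension of copies of $G$, so that $\Hom(G,uX_{d-1})$ has cohomology in degree 0 only. Hence $\id_G$ lifts along $uX\to uiG=G$ to a map $G\to uX$. The adjoint map $\alpha\colon jG\to X$ satisfies $q\alpha\simeq\id_G$. As $q$ is conservative, $\alpha$ is an equivalence.
\end{proof}

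\section{\sc A proof of Theorem \ref{th2}}
\subsection{\sc The maps}
An $H$-factorization $(D,\varphi)$ gives an equivalence $\Der(B)\simeq\cA\otimes\Der(D)$, and so an action of $\cE$ on $\Der(B)$. The $E_2$-map of Theorem \ref{th2} is, by definition, the map induced by the monoidal functor $\cE\to\cE(B)$ on the endomorphisms of the units. In view of \eqref{maps}, we have to show that the conjugacy classes of $H$-factorizations correspond bijectively to the equivalence classes of actions of $\cE$ on $\Der(B)$. Here two actions are equivalent if the identity functor of $\Der(B)$ can be made an $\cE$-linear functor between them.

An inner automorphism of $B$ induces a functor isomorphic to the identity. Hence conjugate factorizations give equivalent actions.

Suppose we are given an action. By Lemma \ref{lemmamorita}, there is an $\cE$-linear equivalence $\Der(B)\simeq\cA\otimes\cD$ for some $\cD$. By Proposition \ref{proprigid}, it comes from an $H$-factorization. It proves the surjectivity.

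Suppose that $(D,\varphi)$ and $(D',\varphi')$ give equivalent actions. Then the composition
\begin{equation}\label{comp}
\cA\otimes\Der(D)\simeq\Der(B)\simeq\cA\otimes\Der(D')
\end{equation}
can be made $\cE$-linear. By Lemma \ref{lemmamorita}, it is isomorphic to $\id_\cA\otimes\theta$ for an equivalence $\theta\colon\Der(D)\to\Der(D')$. The functor \eqref{comp} sends $H\otimes D$ to $H\otimes D'$. Applying $q$, we get $\theta(D)\simeq D'$, so that $\theta$ is induced by an algebra isomorphism $t\colon D\to D'$. The automorphism $\varphi'\circ(\id\otimes t)\circ\varphi^{-1}$ of $B$ then induces a functor isomorphic to the identity, and is inner. It proves the injectivity.

\subsection{\sc The centralizers}
Let $g$ be defined by $(D,\varphi)$, and let $S$ be an $E_2$-algebra. By \eqref{adj}, the space $\Map_{E_2}(S,\mathfrak{z}(g))$ is the space of actions of $\Mod_S\otimes\cK$ on $\Der(B)$ which extend the given action of $\cK$.

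For $N\in\Ker\Phi$, any such action kills $M\boxtimes N=(M\boxtimes\mathbf{1})\otimes(\mathbf{1}\boxtimes N)$, by Proposition \ref{propdescent}. So, by Section \ref{secloc}, we may replace $\cK$ by $\cE$. We get the space of $\Mod_S$-module structures on $\Der(B)=\cA\otimes\Der(D)$, regarded as an object of the $\infty$-category of $\cE$-modules. By Lemma \ref{lemmamorita}, it is the space of $\Mod_S$-module structures on $\Der(D)$. Using \eqref{adj} once more, we find
$$
\Map_{E_2}(S,\mathfrak{z}(g))\simeq\Map_{E_2}(S,Z(D))
$$
naturally in $S$. Hence $\mathfrak{z}(g)\simeq Z(D)$, and Theorem \ref{th2} is proven.
\qed

\subsection{\sc A proof of Corollary \ref{coraut}}
An $H$-factorization of $H$ has $D=\k$, by the dimension count. So it is an automorphism of $H$, and conjugacy means equality in $\mathrm{Out}(H)$. The $E_2$-map it defines is the equivalence induced by this automorphism. It gives the first claim, and also $\mathfrak{z}(\id_{Z(H)})\simeq Z(\k)=\k$.

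By [F, Theorem 1.1], the tangent complex $T_R$ of an $E_2$-algebra $R$ fits into a fiber sequence
$$
T_R[-2]\to\mathfrak{z}(\id_R)\to R
$$
For $R=Z(H)$, the second arrow is the unit $\k\to Z(H)$, which gives the last claim.
\qed

\section{\sc A proof of Theorem \ref{th1}}
\subsection{\sc }
By Theorem \ref{th2}, any $E_2$-map $Z(H)\to Z(B)$ is defined by an $H$-factorization $B\cong H\otimes D$. The K\"unneth formula for finite-dimensional algebras identifies the induced map on cohomology with
$$
\HH^*(H)\to\HH^*(H)\otimes\HH^*(D),\qquad x\mapsto x\otimes1
$$
It is an isomorphism if and only if $\HH^*(D)=\k$. It proves the first statement of Theorem \ref{th1}. Below we use only that the center of $D$ is $\k$.

Let $B$ be local with residue field $\k$. Then so is its quotient $D$, that is, $D=\k\oplus J$ for a nilpotent ideal $J$. If $J\ne0$, the last non-zero power of $J$ is central in $D$, which is impossible. Hence $D=\k$.

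Let $B$ be symmetric. Restrict a bimodule isomorphism $B\cong B^*$ to $D^e$. We get $D^{\oplus d}\cong(D^*)^{\oplus d}$, where $d=\dim H$, and so $D\cong D^*$ by the Krull-Schmidt theorem. Let $J$ be the radical of $D$. The semisimple algebra $D/J$ is symmetric, and therefore there is a non-zero bimodule map
$$
D\to D/J\cong(D/J)^*\hookrightarrow D^*\cong D
$$
It is the multiplication by a central element, that is, by a non-zero scalar. As it kills $J$, one has $J=0$, and $D$ is central simple. Theorem \ref{th1} is proven.

Corollary \ref{corgroups} follows, because $\k P$ is of type (a), the algebra $\k Q$ is local with residue field $\k$, and the blocks of finite groups are symmetric.
\qed

\subsection{\sc }
We end with what can be recovered without the $E_2$-structure.

\begin{prop}
Let each of $H$ and $H'$ be of type (a) or (b). If $Z(H)$ and $Z(H')$ are quasi-isomorphic as associative dg algebras, then $H\otimes H^\op\cong H'\otimes H'^{\,\op}$.
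\end{prop}
\begin{proof}
The monoidal category $\cT$ is generated by its unit, so each of its thick subcategories is a two-sided ideal. It contains $H^e$, by Proposition \ref{propdiag}(i). For $0\ne M\in\cT$, the bimodule
$$
H^e\otimes_HM\otimes_HH^e=H\otimes M\otimes H
$$
is a non-zero sum of shifts of $H^e$. Hence $\cP$ is the smallest non-zero thick subcategory of $\cT$.

This description of $\cP$ uses only the $\k$-linear category $\cT$ of perfect $Z(H)$-modules, which depends only on the associative algebra $Z(H)$. It follows that $\Der(H'^{\,e})\simeq\Der(H^e)$. Apply Proposition \ref{proprigid} to the local algebra $H^e$ and to $\cD=\Der(\k)$. We get $H'^{\,e}\cong H^e\otimes D$, where $D$ is derived equivalent to $\k$ and is thus a matrix algebra. As $H'^{\,e}$ is local, $D=\k$.
\end{proof}

\end{document}
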